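\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}{{\rm op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}

\title[quantum $K$-systems]{Failure of the Rokhlin-Sinai theorem for
quantum $K$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hyperfinite II$_1$ factor has an automorphism which is an
entropic $K$-system in the sense of Narnhofer and Thirring but is not an
algebraic $K$-system, although its inverse is one. We also construct on this
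factor an algebraic $K$-system which has completely positive CNT entropy
without being an entropic $K$-system, and an algebraic $K$-system with zero
entropy. All of these automorphisms are norm asymptotically Abelian. This
determines every implication among the three noncommutative versions of the
Kolmogorov property. For faithful states on quantum spin chains we prove, by
contrast, that the Rokhlin-Sinai theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$ and
let $\alpha$ be a $\varphi$-preserving automorphism of $M$. There are three
standard ways of saying that $(M,\varphi,\alpha)$ has the Kolmogorov
property. It is an {\it algebraic $K$-system} \cite{Emch,NT2} if there is a
von Neumann subalgebra $\mathcal{A}\subseteq M$ such that
$$ \mathcal{A}\subseteq\alpha(\mathcal{A}),\qquad
\bigvee_{n\in\Z}\alpha^n(\mathcal{A})=M,\qquad
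\bigcap_{n\in\Z}\alpha^n(\mathcal{A})=\C 1 . $$
The other two notions were introduced by Narnhofer and Thirring \cite{NT1}
in terms of CNT (Connes-Narnhofer-Thirring) entropy \cite{CS,CNT}. The system
has {\it completely positive entropy} if $h_{\varphi,\alpha}(D)>0$ for every
finite-dimensional unital subalgebra $D\neq\C 1$, and it is an {\it entropic
$K$-system} if $h_{\varphi,\alpha^N}(D)\to H_\varphi(D)$ as $N\to\infty$ for
every such $D$. It is elementary that an entropic $K$-system has completely
positive entropy. For automorphisms of a Lebesgue space the three properties
are equivalent by the theorem of Rokhlin and Sinai \cite{RS}, and as a
consequence the inverse of a $K$-automorphism is again a $K$-automorphism.

The problem of how much of this theorem survives for noncommutative $M$ is as
old as the definitions. Algebraic $K$-systems have strong clustering
properties \cite{NT3}, but they can have zero entropy, as do the free shift
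\cite{St} and certain binary shifts \cite{NST}. These examples are far from
being asymptotically Abelian, whereas Benatti and Narnhofer proved that an
entropic $K$-system on the hyperfinite II$_1$ factor $R$ must be strongly
asymptotically Abelian \cite{BN}. With enough commutativity the known results
agree with the classical picture. Golodets and Neshveyev showed that an
algebraic $K$-system is an entropic $K$-system as soon as the relative
commutants $\alpha^{-n}(\mathcal{A})'\cap\alpha^n(\mathcal{A})$ generate $M$
\cite{GN}, and Narnhofer and Neshveyev obtained the entropic $K$-property for
noncommutative toral automorphisms with summable commutators \cite{Nar,Nes}.
To our knowledge it has remained open whether every entropic $K$-system is an
algebraic $K$-system, whether completely positive entropy implies the
entropic $K$-property, and whether an asymptotically Abelian algebraic
$K$-system must be an entropic $K$-system.

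We answer all three questions in the negative. Our examples are automorphisms
of $R$ which are {\it norm asymptotically Abelian}, meaning that
$\|[\alpha^n(x),y]\|\to 0$ as $|n|\to\infty$ for all $x$ and $y$ in some
weakly dense invariant $C^*$-subalgebra. In Section~\ref{S-alg} we construct
an entropic $K$-system which does not even embed into a tracial algebraic
$K$-system. Its inverse is an algebraic $K$-system, so that the algebraic
$K$-property is not invariant under time reversal. In Section~\ref{S-tori} we
study shifts on infinite noncommutative tori, which are always algebraic
$K$-systems. We find one with completely positive entropy for which
$\sup_N h_{\tau,\alpha^N}(D)$ can be an arbitrarily small fraction of
$H_\tau(D)$, and another with zero entropy. In Section~\ref{S-spin} we show
that none of this can happen on a quantum spin chain: there completely
positive entropy, the entropic $K$-property, and triviality of the one-sided
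tail are equivalent, whatever the type of $M$.

\section{Entropic $K$-systems which are not algebraic
$K$-systems}\label{S-alg}

We first fix our conventions for CNT entropy \cite{CNT}. A {\it channel} is a
unital completely positive map $\gamma$ from a finite-dimensional
$C^*$-algebra into $M$, and finite-dimensional subalgebras are identified
with their inclusion maps. A {\it partition} is a finite family $x=(x_i)$ of
positive elements of $M$ with sum $1$. Let $\xi_\varphi$ and $J$ be the cyclic
vector and modular conjugation of $\varphi$, and set
$\varphi_{x_i}(a)=\langle aJx_iJ\xi_\varphi,\xi_\varphi\rangle$. Every finite
decomposition of $\varphi$ into positive functionals arises from a partition
in this way, and for a trace $\tau$ we have $\tau_{x_i}(a)=\tau(ax_i)$.
Writing $S$ for von Neumann entropy, we put
\begin{align*}
H(x)&=-\sum_i\varphi(x_i)\log\varphi(x_i),\\
\chi(x,\gamma)&=S(\varphi\circ\gamma)-\sum_i\varphi(x_i)\,
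S\big(\varphi(x_i)^{-1}\varphi_{x_i}\circ\gamma\big).
\end{align*}
A partition $x$ indexed by a product $I_1\times\cdots\times I_n$ has marginal
partitions $x^{(1)},\dots,x^{(n)}$, and
\begin{align*}
H_\varphi(\gamma_1,\dots,\gamma_n)&=\sup_x\Big(H(x)-\sum_{k=1}^nH(x^{(k)})
+\sum_{k=1}^n\chi(x^{(k)},\gamma_k)\Big),\\
h_{\varphi,\alpha}(\gamma)&=\lim_{n\to\infty}\frac1n
H_\varphi(\alpha\circ\gamma,\dots,\alpha^n\circ\gamma).
\end{align*}
The CNT entropy of $\alpha$ is $\sup_\gamma h_{\varphi,\alpha}(\gamma)$. Since
$H(x)\leq\sum_kH(x^{(k)})$, and since some of the sets $I_k$ may be
singletons, we have
\begin{equation}\label{E-basic}
\frac1N h_{\varphi,\alpha^N}(\gamma)\leq h_{\varphi,\alpha}(\gamma)\leq
H_\varphi(\gamma)=\sup_x\chi(x,\gamma).
\end{equation}
By strict concavity of $S$, we have $\chi(x,\gamma)>0$ unless
$\varphi_{x_i}\circ\gamma=\varphi(x_i)\,\varphi\circ\gamma$ for all $i$. In
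particular $H_\varphi(\gamma)>0$ if the range of $\gamma$ is not $\C1$.

For a fixed index set $\chi(x,\gamma)$ is weakly continuous in $x$. Moreover,
if $B_1\subseteq B_2\subseteq\cdots$ are unital $C^*$-subalgebras then every
partition in $(\bigcup_rB_r)''$ is a strong limit of partitions in
$\bigcup_rB_r$. Indeed Kaplansky's theorem approximates the column
$(x_i^{1/2})$ $^*$-strongly by columns $(b_i)$ with $\sum b_i^*b_i\leq1$, and
we can add the defect to one of the elements $b_i^*b_i$.

\begin{definition}
The system $(M,\varphi,\alpha)$ has {\it completely positive entropy} if
$h_{\varphi,\alpha}(\gamma)>0$ for every channel $\gamma$ whose range is not
$\C1$. It is an {\it entropic $K$-system} if
$\lim_{N\to\infty}h_{\varphi,\alpha^N}(\gamma)=H_\varphi(\gamma)$ for every
channel $\gamma$.
\end{definition}

Whenever we establish one of these properties we do so for all channels, and
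whenever we refute or assume one we use only subalgebras. Our results
therefore hold equally for the definitions given in the introduction.

The following criterion is proved by successive measurements, in the spirit
of \cite{Nar,Nes}. What matters for us is that commutators need only be
summable along arithmetic progressions with large difference.

\begin{lemma}\label{L-crit}
Let $\tau$ be a faithful normal $\alpha$-invariant tracial state on $M$ and
let $B_1\subseteq B_2\subseteq\cdots$ be unital $C^*$-subalgebras with weakly
dense union. Suppose that for each $r$ the following hold.
\begin{enumerate}
\item[(a)] For all large $N$ we have $\tau(xy)=\tau(x)\tau(y)$ whenever
$x\in B_r$ and $y\in C^*(\alpha^{-kN}(B_r):k\geq1)$.
\item[(b)] For all $x,y\in B_r$ we have
$\sum_{k\geq1}\|[x,\alpha^{-kN}(y)]\|\to0$ as $N\to\infty$.
\end{enumerate}
Then $(M,\tau,\alpha)$ is an entropic $K$-system.
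\end{lemma}

\begin{proof}
Let $\gamma$ be a channel and $x$ a partition in some $B_r$. It is enough to
show that $\liminf_Nh_{\tau,\alpha^N}(\gamma)\geq\chi(x,\gamma)$. Take $N$
large, write $\beta=\alpha^N$, and define a partition $y$ by
$$ y_{i_1\dots i_n}=L_{i_1\dots i_n}^*L_{i_1\dots i_n},\qquad
L_{i_1\dots i_n}=\beta^n(x_{i_n}^{1/2})\cdots\beta(x_{i_1}^{1/2}). $$
By the trace property and (a),
$$ \tau(y_{i_1\dots i_n})=\tau\big(\beta^n(x_{i_n})L_{i_1\dots i_{n-1}}
L_{i_1\dots i_{n-1}}^*\big)=\tau(x_{i_n})\tau(y_{i_1\dots i_{n-1}}), $$
and so $H(y)=\sum_kH(y^{(k)})$. In terms of the contractions
$\Phi_j(a)=\sum_l\beta^j(x_l^{1/2})\,a\,\beta^j(x_l^{1/2})$ the marginals are
$y^{(k)}_i=\Phi_1\circ\cdots\circ\Phi_{k-1}(\beta^k(x_i))$. Hence
$$ \|y_i^{(k)}-\beta^k(x_i)\|\leq
\sum_{j<k}\|\Phi_j(\beta^k(x_i))-\beta^k(x_i)\|\leq
\sum_l\sum_{j\geq1}\|[x_i,\beta^{-j}(x_l^{1/2})]\| . $$
By (b) it follows that $\chi(y^{(k)},\beta^k\circ\gamma)\to\chi(x,\gamma)$ as
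$N\to\infty$, uniformly in $k$ and $n$.
\end{proof}

The polynomial $(2X-1)(3X-1)$ has no integer root, but by the Chinese
remainder theorem it has a root modulo every positive integer. We can thus
fix positive integers $d_1,d_2,\dots$ such that, for every $j$,
$$ d_{j+1}\geq4d_j\qquad\text{and}\qquad
(2d_j)!\ \text{ divides }\ (2d_{j+1}-1)(3d_{j+1}-1). $$

\begin{lemma}\label{L-arith}
Let $r\in\N$ and $N>(2r+1)(3r+1)$. Then there is at most one pair $(j,k)$ of
positive integers with $|d_j-kN|\leq r$.
\end{lemma}

\begin{proof}
Since $N>2r$, the index $j$ determines $k$. Suppose that two indices $i<j$
occur. Then $d_i\geq N-r\geq N/2$, so that $N\leq2d_{j-1}$ and $N$ divides
$(2d_j-1)(3d_j-1)$. As $d_j$ is congruent modulo $N$ to an integer $c$ with
$|c|\leq r$, we find that $N$ divides the non-zero integer $(2c-1)(3c-1)$,
whose modulus is less than $N$. This is impossible.
\end{proof}

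We now construct the automorphism. For $l\in\N$ let
$J_l=\{(l-1)^2+1,\dots,l^2\}$, a set with $2l-1$ elements, and for $j\in J_l$
put
$$ a_j=d_{j+(l-1)^2},\qquad b_j=d_{j+l^2},\qquad \eps_j=l^{-1/4}. $$
Thus the sequence $(d_j)$ is cut into consecutive blocks, and the $l$th block
consists of the $a_j$ for $j\in J_l$ followed by the $b_j$ for $j\in J_l$.
Equip $\Omega=\{\pm1\}^\Z\times\T^\Z$ with Haar measure, and denote the
coordinate functions of the two factors by $z_t$ and $c_s$, respectively. For
$s,t\in\Z$ set
$$ f_{s,t}=\begin{cases}\eps_j\,z_{s+a_j}z_{s+b_j}&\text{if }
t-s\in\{a_j,b_j\}\text{ for some }j,\\ 0&\text{otherwise.}\end{cases} $$
For each $t$ there is a measure-preserving skew product transformation of
$\Omega$ which acts on functions by
$$ \sigma_t(z_t)=-z_t,\qquad\sigma_t(z_u)=z_u\quad(u\neq t),\qquad
\sigma_t(c_s)=e^{if_{s,t}}c_s . $$
It is an involution because $\sigma_t(f_{s,t})=-f_{s,t}$. For $t\neq u$ the
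function $\sigma_u\sigma_t(c_s)$ equals $c_s$ if $\{t,u\}=\{s+a_j,s+b_j\}$ for
some $j$, and equals $e^{i(f_{s,t}+f_{s,u})}c_s$ otherwise. The $\sigma_t$
therefore commute, and they define a free action of $G=\bigoplus_\Z\Z/2\Z$.

\begin{notation}
For the rest of this section $M=L^\infty(\Omega)\rtimes G$, with canonical
trace $\tau$, and $v_t\in M$ is the self-adjoint unitary implementing
$\sigma_t$. We write $\alpha$ for the automorphism of $M$ which sends
$z_t,c_t,v_t$ to $z_{t+1},c_{t+1},v_{t+1}$. For $W\subseteq\Z$ we let $B(W)$ be
the $C^*$-algebra generated by $z_t,c_t,v_t$ for $t\in W$.
\end{notation}

\begin{lemma}\label{L-factor}
The algebra $M$ is isomorphic to $R$ and $\alpha$ is norm asymptotically
Abelian.
\end{lemma}

\begin{proof}
Generators at distinct sites commute, except for pairs $c_s,v_t$, and
$\|[c_s,v_t]\|\leq\|f_{s,t}\|\to0$ as $|t-s|\to\infty$. Hence $\alpha$ is
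asymptotically Abelian in norm on $B(\Z)$.

Since $G$ is amenable it remains to show that its action is ergodic. Expand
an invariant function as $\sum_gF_g\,c^g$, where $g$ ranges over
$\bigoplus_\Z\Z$, $c^g=\prod_sc_s^{g_s}$, and $F_g\in L^2(\{\pm1\}^\Z)$. Each
term is invariant, and $F_0$ is constant by the zero-one law. Let $g\neq0$
and choose $s$ with $g_s\neq0$. If $j$ is large then $f_{s',s+b_j}=0$ for all
$s'\neq s$ in the support of $g$, because the gaps in $(d_j)$ tend to
infinity. So for large $p$ and all $q\geq p$ invariance under
$\sigma_{p,q}=\prod_{j=p}^q\sigma_{s+b_j}$ reads
$$ F_g=U_{p,q}\,\sigma_{p,q}(F_g),\qquad
U_{p,q}=\exp\Big(ig_s\sum_{j=p}^q\eps_jz_{s+a_j}z_{s+b_j}\Big). $$
Approximating $F_g$ by cylinder functions we see that
$\sup_q\|\sigma_{p,q}(F_g)-F_g\|_2\to0$ as $p\to\infty$, and hence
$\sup_q\|U_{p,q}F_g-F_g\|_2\to0$. On the other hand the pairs
$\{s+a_j,s+b_j\}$ are disjoint, and $\prod_{j\geq p'}\cos(g_s\eps_j)=0$ for
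every $p'$ since $\eps_j\to0$ and $\sum\eps_j^2=\infty$. Integrating against
cylinder functions then shows that $U_{p,q}\to0$ weak$^*$ as $q\to\infty$ for
each fixed $p$. Thus $F_g=0$.
\end{proof}

\begin{proposition}\label{P-K}
The automorphisms $\alpha$ and $\alpha\otimes\alpha^{-1}$ are entropic
$K$-systems, and $\alpha^{-1}$ is an algebraic $K$-system.
\end{proposition}

\begin{proof}
For $W\subseteq\Z$ let $W^+$ be the union of $W$ with all of those pairs
$\{s+a_j,s+b_j\}$, $s\in W$, which meet $W$. Consider the monomials
$Fc^g\prod_{t\in Y}v_t$ in which $F$ is a function of finitely many $z_u$ with
$u\in W^+$, while $Y$ and the support of $g$ are finite subsets of $W$. Their
span is a $^*$-algebra whose closure contains $B(W)$. If
$W_1^+\cap W_2^+=\emptyset$, then the product of a monomial for $W_1$ and a
monomial for $W_2$ has trace zero unless both sets $Y$ are empty, in which
case the two monomials are independent functions on $\Omega$. Consequently
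\begin{equation}\label{E-indep}
\tau(xy)=\tau(x)\tau(y)\quad\text{for }x\in B(W_1),\ y\in B(W_2)
\quad\text{if }W_1^+\cap W_2^+=\emptyset .
\end{equation}
Let $W=[-r,r]$ and $B_r=B(W)$. The set $W^+$ is finite, say
$W^+\subseteq[-r',r']$ with $r'\geq r$. Since $[n,\infty)^+=[n,\infty)$, the
algebra $B([n,\infty))''$ is independent of $B_r$ for $n>r'$. As $r$ is
arbitrary we get $\bigcap_nB([n,\infty))''=\C1$, and so $\alpha^{-1}$ is an
algebraic $K$-system with $\mathcal{A}=B([0,\infty))''$. This also shows that
$\alpha^{-1}$ satisfies condition (a) of Lemma~\ref{L-crit}.

To verify (a) for $\alpha$, put $W_N=\bigcup_{k\geq1}(W-kN)$. By
\eqref{E-indep} it suffices to show that $W_N^+$ misses $[-r',r']$ for large
$N$. Suppose that $N>r+r'$ and that $u$ lies in both sets. Then $u$ is larger
than every element of $W_N$, so there are $s$ and $j$ with $s,s+a_j\in W_N$
and $u=s+b_j$. This gives $|b_j-kN|\leq r+r'$ for some $k\geq1$ and
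$|a_j-k'N|\leq2r$ for some $k'\geq0$. For large $N$ Lemma~\ref{L-arith}
excludes $k'\geq1$. If $k'=0$ then $j$ belongs to a finite set depending only
on $r$, which for large $N$ is incompatible with $b_j\geq N-r-r'$.

For $n>2r$ the algebras $B_r$ and $\alpha^{\pm n}(B_r)$ commute unless
$|d_j-n|\leq2r$ for some $j$. By Lemma~\ref{L-arith}, for large $N$ the sum in
condition (b) therefore has at most one non-zero term, and this term tends to
zero by norm asymptotic Abelianness. Thus Lemma~\ref{L-crit} applies to
$\alpha$. It also applies to $\alpha\otimes\alpha^{-1}$ and the algebras
$B_r\otimes B_r$, since (a) passes to tensor products and the argument just
given for (b) is unchanged.
\end{proof}

The obstruction to the algebraic $K$-property is that the commutator of $c_s$
and $v_{s+a_j}$, both of which may lie in the remote past, reveals the
coordinate $z_{s+b_j}$ in the remote future. A single commutator is of no use
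here, since it is small and the subalgebra $\mathcal{A}$ would contain the past
generators only approximately, with no control on the rate. We get around
this by summing many commutators along a regular graph.

\begin{proposition}\label{P-nogo}
Let $(\tilde M,\tau,\tilde\alpha)$ be a system in which $\tau$ is a trace, and
suppose that it contains $(M,\tau,\alpha)$ as an invariant unital von Neumann
subalgebra. Then it is not an algebraic $K$-system.
\end{proposition}

\begin{proof}
Suppose that $\mathcal{A}\subseteq\tilde M$ is as in the definition of an
algebraic $K$-system, and let $E$ be the trace-preserving conditional
expectation onto $\mathcal{A}$. By martingale convergence, for every $x\in M$
\begin{equation}\label{E-mart}
\lim_{t\to-\infty}\|E(\alpha^t(x))\|_2=\|x\|_2,\qquad
\lim_{t\to+\infty}\|E(\alpha^t(x))\|_2=|\tau(x)| .
\end{equation}
Let $\mathcal{H}=L^2(\tilde M)\otimes_{\mathcal{A}}L^2(\tilde M)$ and
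$\xi=1\otimes1$, so that $\mathcal{H}$ carries commuting representations of
$\tilde M$ and $\tilde M^{\op}$ with
$\langle x\xi y,\xi\rangle=\tau(E(x)y)$. For $x\in M$ define operators on
$\mathcal{H}$ by
$$ \lambda(x)\eta=x\eta,\qquad\rho(x)\eta=\eta x^*,\qquad
\hat x=\lambda(x)\rho(x). $$
All three maps are multiplicative and preserve adjoints, $\rho$ is
conjugate-linear, and $\langle\hat x\xi,\xi\rangle=\|E(x)\|_2^2$. By
\eqref{E-mart} the unitaries $\hat c_t$, $\hat v_t$, $\hat z_t$ move $\xi$ by
an amount tending to zero as $t\to-\infty$, while
$\langle\hat z_u\xi,\xi\rangle\to0$ as $u\to+\infty$. Set
$$ p_t=\tfrac12(1+z_t),\qquad w_t=p_tv_t,\qquad
\Delta_u=\tfrac12(\lambda(z_u)-\rho(z_u)). $$
The self-adjoint operator $\Delta_u$ has spectrum in $\{0,\pm1\}$, satisfies
$\Delta_u^2=\frac12(1-\hat z_u)$, and commutes with every $\hat c_s$ and with
$\hat p_t$ and $\hat v_t$ for $t\neq u$.

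We claim that
\begin{equation}\label{E-half}
\big\langle\Delta_u^2(\hat w_t\hat c_s+\hat c_s\hat w_t)\xi,\xi\big\rangle
\to\tfrac12\qquad\text{as }s,t\to-\infty\text{ and }u\to+\infty .
\end{equation}
Since $\hat c_s$ and $\hat v_t$ almost fix $\xi$, the left side is
$2\langle\Delta_u^2\hat p_t\xi,\xi\rangle+o(1)$, and also
$\langle\Delta_u^2(\hat p_t+\hat v_t\hat p_t\hat v_t)\xi,\xi\rangle+o(1)$. Now
$v_tp_tv_t=1-p_t$, whence
$\hat p_t+\hat v_t\hat p_t\hat v_t=\frac12(1+\hat z_t)$. The expression is thus
$\langle\Delta_u^2\xi,\xi\rangle+o(1)=\frac12+o(1)$, as claimed.

Next let $t=s+a_j$ and $u=s+b_j$. Since $p_tz_t=p_t$ we have
$w_tc_s=e^{i\eps_jz_u}c_sw_t$, and so
$\hat w_t\hat c_s=e^{2i\eps_j\Delta_u}\hat c_s\hat w_t$. The identity
$e^{2iy}-1=i(e^{2iy}+1)\tan y$ then yields
\begin{equation}\label{E-tan}
\Delta_u(\hat w_t\hat c_s-\hat c_s\hat w_t)
=i\tan(\eps_j)\,\Delta_u^2(\hat w_t\hat c_s+\hat c_s\hat w_t).
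\end{equation}

Fix $l$, let $a=\max_{j\in J_l}a_j$, and for $I\subseteq J_l$ put
$s_I=-2a+\sum_{j\in I}a_j$. Because $d_{j+1}\geq4d_j$, these integers are
distinct and lie in $[-2a,-\frac23a]$. Let $V_0$ and $V_1$ be the sets of $s_I$
with $|I|=l-1$ and $|I|=l$, respectively. Each has $q=\binom{2l-1}{l}$
elements. Let $\mathcal{E}\subseteq V_0\times V_1$ be the set of the $lq$ edges
$e=(s_I,s_I+a_j)$ with $|I|=l-1$ and $j\in J_l\setminus I$, and attach to such
an edge the site $u(e)=s_I+b_j$. The numbers $b_j$ for $j\in J_l$ are at least
$4a$ and differ from each other by at least $12a$. The sites $u(e)$ are
therefore distinct and at least $2a$. Writing $e=(s,t)$, we set
$$ \Gamma_l=\sum_{e\in\mathcal{E}}\big\langle\Delta_{u(e)}
(\hat w_t\hat c_s-\hat c_s\hat w_t)\xi,\xi\big\rangle . $$
Since $a\to\infty$ as $l\to\infty$, \eqref{E-half} and \eqref{E-tan} give
\begin{equation}\label{E-lower}
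|\Gamma_l|\geq\big(\tfrac12-o(1)\big)\,l^{3/4}q .
\end{equation}

To bound $\Gamma_l$ from above, define for
$\zeta\in\{\pm1\}^{\mathcal{E}}$
$$ \kappa(\zeta)=\max\Big\{\sum_{e\in\mathcal{E}}\zeta_e\delta_s\delta_t:
\delta\in\{\pm1\}^{V_0\cup V_1}\Big\}. $$
Grothendieck's inequality (see \cite{Pis}) states that
$\sum_e\zeta_e\langle\eta_s,\eta_t\rangle\leq2\kappa(\zeta)$ for all vectors
$\eta_s,\eta_t$ in the unit ball of a real Hilbert space. Applying it to the
real part of the inner product of $\mathcal{H}$, we find that
$\sum_e\zeta_e\hat w_t\hat c_s$ and $\sum_e\zeta_e\hat c_s\hat w_t$ have norm
at most $2\kappa(\zeta)$. For uniformly random $\zeta$ the number
$\kappa(\zeta)$ is the maximum of $2^{2q}$ sums of $lq$ independent signs, so
by the usual sub-Gaussian estimate its mean is at most
$(2lq\log2^{2q})^{1/2}\leq2q\sqrt l$.

The joint spectral projections $P_\zeta$ of the commuting symmetries
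$\lambda(z_{u(e)})$, $e\in\mathcal{E}$, commute with $\hat c_s$ and $\hat w_t$
for all $s\in V_0$ and $t\in V_1$. Also $\|P_\zeta\xi\|^2=2^{-lq}$, because the
sites $u(e)$ are distinct. Hence
$$ \Big|\sum_{e\in\mathcal{E}}\big\langle\lambda(z_{u(e)})
(\hat w_t\hat c_s-\hat c_s\hat w_t)\xi,\xi\big\rangle\Big|
\leq\sum_\zeta4\kappa(\zeta)\|P_\zeta\xi\|^2\leq8q\sqrt l . $$
The same estimate holds with $\rho$ in place of $\lambda$, and so
$|\Gamma_l|\leq8q\sqrt l$. This contradicts \eqref{E-lower} for large $l$.
\end{proof}

\begin{theorem}\label{T-main}
There is a norm asymptotically Abelian automorphism of $R$ which is an
entropic $K$-system and is not an algebraic $K$-system, while its inverse is
an algebraic $K$-system. There is also a norm asymptotically Abelian
automorphism of $R$ which is an entropic $K$-system and is such that neither
it nor its inverse is an algebraic $K$-system.
\end{theorem}

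\begin{proof}
By Lemma~\ref{L-factor} and Propositions~\ref{P-K} and \ref{P-nogo} the first
assertion holds for $\alpha$. The second holds for $\alpha\otimes\alpha^{-1}$,
since both this automorphism and its inverse contain a copy of $\alpha$.
\end{proof}

\begin{remark}
These automorphisms have infinite entropy, because $\alpha$ restricts to the
Bernoulli shift on $L^\infty(\Omega)$. We do not know whether there are
examples with finite entropy.
\end{remark}

\section{Completely positive entropy for shifts on infinite noncommutative
tori}\label{S-tori}

We turn now to algebraic $K$-systems which lack the entropic properties. Let
$\theta:\Z\to\R$ be an odd function, let $T$ be the shift on
$\Lambda=\bigoplus_\Z\Z$, and put
$\Theta(g,h)=\sum_{j,k}g_jh_k\,\theta(j-k)$. We write $A_\theta$ for the
twisted group $C^*$-algebra generated by unitaries $u_g$, $g\in\Lambda$, with
$$ u_gu_h=e^{i\Theta(g,h)/2}u_{g+h}. $$
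It has a faithful trace $\tau$ vanishing on $u_g$ for $g\neq0$, and the weak
closure $M_\theta$ in the GNS representation is injective. In this section
$\alpha$ is the automorphism $u_g\mapsto u_{Tg}$.

The $u_g$ form an orthonormal basis of $L^2(M_\theta)$, and so the subalgebras
generated by the $u_g$ with $g$ supported in a half-line show that $\alpha$
and $\alpha^{-1}$ are both algebraic $K$-systems. If $\theta$ vanishes at
infinity then $\alpha$ is norm asymptotically Abelian. If no $u_g$ with
$g\neq0$ is central then $M_\theta$ is a factor, and hence is isomorphic to
$R$.

We will bound entropy from both sides in terms of the invariant states of
$A_\theta$. The lower bound uses the commutative diagonal subalgebra of
$A_\theta\otimes A_\theta^{\op}$, which was exploited for binary shifts in
\cite{NST} and for finite-dimensional tori in \cite{KL}.

\begin{lemma}\label{L-cpe}
Suppose that $A_\theta$ has an $\alpha$-invariant state $\psi$ with
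$\psi(u_g)\neq0$ for all $g$. Then $(M_\theta,\tau,\alpha)$ has completely
positive entropy.
\end{lemma}

\begin{proof}
The unitaries $u_g\otimes(u_g^*)^{\op}$ form an ordinary representation of
$\Lambda$, and so define a $^*$-homomorphism from $C(\T^\Z)$ to
$A_\theta\otimes A_\theta^{\op}$. Slicing by $\psi$ gives a unital positive map
$P:C(\T^\Z)\to A_\theta$ which sends the character $e_g$ to $\psi(u_g^*)u_g$.
It intertwines the shift, again denoted $T$, with $\alpha$, and $\tau\circ P$
is Haar measure.

Let $\gamma$ be a channel whose range is not $\C1$. Then
$\tau(\gamma(a)u_g)\neq0$ for some $a$ and some $g\neq0$, and so
$\tau(\gamma(a)P(f))\neq0$, where $f$ is either the real or the imaginary part
of $e_g$. Put $f_\pm=\frac12(1\pm f)$. Since $\tau(P(f))=0$, the partition
$x=(P(f_+),P(f_-))$ satisfies $\chi(x,\gamma)>0$. If $N$ exceeds the diameter
of the support of $g$ then the functions $T^{kN}f$ are independent. The
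partition $y_{i_1\dots i_n}=P\big(\prod_{k=1}^nT^{kN}f_{i_k}\big)$ then has
$\tau(y_{i_1\dots i_n})=2^{-n}$ and marginals $\alpha^{kN}(x)$. Thus
$h_{\tau,\alpha^N}(\gamma)\geq\chi(x,\gamma)>0$, and we conclude by
\eqref{E-basic}.
\end{proof}

\begin{notation}
For $a\in M_\theta$ and $N\in\N$ we set
$$ |a|_N=\limsup_{n\to\infty}\ \sup_x\ \frac1n\sum_{k=1}^n\sum_i
|\tau(x_i\alpha^{kN}(a))| , $$
where $x$ ranges over all partitions. This is a seminorm. It is dominated by
$\|\cdot\|_2$, since $\sum_i\lambda_ix_i$ is a contraction whenever
$|\lambda_i|\leq1$ for all $i$.
\end{notation}

\begin{lemma}\label{L-upper}
(1) If $w\in M_\theta$ is a self-adjoint unitary with $\tau(w)=0$ and
$D=\C1+\C w$, then $h_{\tau,\alpha^N}(D)\leq|w|_N\log2$.

(2) If $|u_g|_1=0$ for all $g\neq0$ then $\alpha$ has zero CNT entropy.

(3) For every $g\neq0$ and $N\in\N$ there is an $\alpha^N$-invariant state
$\psi$ on $A_\theta$ with $|u_g|_N\leq|\psi(u_g)|$.
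\end{lemma}

\begin{proof}
Note that $H_\tau(\gamma_1,\dots,\gamma_n)\leq
\sup_x\sum_k\chi(x^{(k)},\gamma_k)$, and that $\sum_i|\tau(x_ia)|$ does not
increase when $x$ is replaced by one of its marginals.

For a state $\omega$ on $D$ concavity of $S$ gives
$\log2-S(\omega)\leq|\omega(w)|\log2$. Thus
$\chi(x,D)\leq\sum_i|\tau(x_iw)|\log2$, which proves (1).

In (2) we have $|a-\tau(a)1|_1=0$ for all $a\in M_\theta$ by density. Let
$\gamma$ be a channel, let $y_1,\dots,y_m$ be the images under $\gamma$ of a
basis of its domain, and let $\delta>0$. Since $S$ is bounded and uniformly
continuous on the state space of the domain, there is a constant $C$ such that
every partition $x$ satisfies
$$ \chi(x,\gamma)\leq\delta+C\sum_{j=1}^m\sum_i
\big|\tau\big(x_i(y_j-\tau(y_j)1)\big)\big| . $$
Hence $h_{\tau,\alpha}(\gamma)\leq\delta$, which proves (2).

For (3), the quantity under the supremum in the definition of $|u_g|_N$ is a
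convex combination of numbers
$\frac1n\sum_{k=1}^n|\omega(\alpha^{kN}(u_g))|$ with $\omega$ a state on
$A_\theta$. Let $\omega_n$ be a state maximizing this average. The elements
$T^{kN}g$ are linearly independent over $\Z$, so there are characters of
$\Lambda$ taking arbitrarily prescribed values on them. After composing
$\omega_n$ with an automorphism from the dual action we may thus assume that
$\omega_n(\alpha^{kN}(u_g))\geq0$ for $k=1,\dots,n$. A suitable weak$^*$ limit
point of the states $\frac1n\sum_{k=1}^n\omega_n\circ\alpha^{kN}$ is then as
required.
\end{proof}

We identify $\T$ with $\R/2\pi\Z$, and for a measure $\nu$ on $\T$ we write
$\hat\nu(k)=\int e^{ikt}\,d\nu(t)$ and denote by $\check\nu$ its image under
$t\mapsto-t$.

\begin{lemma}\label{L-spec}
Let $\psi$ be an $\alpha^N$-invariant state on $A_\theta$ and let
$g\in\Lambda$. There are probability measures $\nu_1$ and $\nu_2$ on $\T$ such
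that $\nu_2(\{0\})\geq|\psi(u_g)|^2$ and
$$ \hat\nu_1(k)=e^{i\Theta(T^{kN}g,g)}\,\hat\nu_2(k)\qquad(k\in\Z). $$
\end{lemma}

\begin{proof}
The sequences $\psi(u_g^*\alpha^{kN}(u_g))$ and
$\psi(\alpha^{kN}(u_g)u_g^*)$ are positive definite, and we take $\nu_1$ and
$\nu_2$ to be the corresponding measures. The displayed formula is the
commutation relation. With $X_n=\frac1n\sum_{k=1}^n\alpha^{kN}(u_g)$ we have
$\nu_2(\{0\})=\lim_n\psi(X_nX_n^*)$, and
$\psi(X_nX_n^*)\geq|\psi(X_n)|^2=|\psi(u_g)|^2$.
\end{proof}

A set $Q\subseteq\T$ is {\it independent} if no non-trivial integer linear
combination of distinct elements of $Q$ is zero. By a theorem of Rudin
\cite{Ru2} there is a compact independent set $Q$ carrying a probability
measure $\mu$ with $\hat\mu(k)\to0$ as $|k|\to\infty$. Such a measure has no
atoms. (To pass from the version for $\R$ to that for $\T$, observe that
$2\pi$ has at most one expression as a rational combination of points of an
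independent subset of $\R$, and multiply the measure by a smooth cutoff
vanishing near one of the points involved.) We fix $Q$ and $\mu$. The use of
the semigroup generated by $Q$ in the next proof is a classical device in the
study of measure algebras (see \cite[Chap.\ 5]{Ru3}).

\begin{lemma}\label{L-rudin}
Let $\theta(k)=2\int\sin(kt)\,d\mu(t)$, and let $u\in A_\theta$ be the unitary
corresponding to the standard generator of $\Lambda$ at the site $0$. Then
$|\psi(u^p)|\leq e^{-p^2/2}$ for all $p\in\Z$, all $N\in\N$, and all
$\alpha^N$-invariant states $\psi$.
\end{lemma}

\begin{proof}
Let $\mu_N$ be the image of $\mu$ under $t\mapsto Nt$. It has no atoms and is
carried by the compact independent set $Q_N=\{Nt:t\in Q\}$. We have
$i\theta(kN)=\hat\mu_N(k)-\hat\mu_N(-k)$. So the measures provided by
Lemma~\ref{L-spec} for $u_g=u^p$ satisfy
$$ \nu_1*\exp(p^2\check\mu_N)=\nu_2*\exp(p^2\mu_N), $$
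where the exponentials are taken with respect to convolution. Let $\Sigma$ be
the $\sigma$-compact set of all finite sums of elements of $Q_N$, with
repetitions and the empty sum allowed. The right side gives $\Sigma$ mass at
least $\nu_2(\{0\})e^{p^2}$.

By independence an element of $\Sigma$ has only one expression as such a sum.
For each $y\in\T$ there are therefore only finitely many $t\in Q_N$ with
$y-t\in\Sigma$. Since $\mu_N$ has no atoms, it follows that
$(\nu*\check\mu_N)(\Sigma)=0$ for every finite measure $\nu$. The left side
thus gives $\Sigma$ mass $\nu_1(\Sigma)\leq1$, and we obtain
$|\psi(u^p)|^2\leq\nu_2(\{0\})\leq e^{-p^2}$.
\end{proof}

\begin{theorem}\label{T-cpe}
There is a norm asymptotically Abelian automorphism $\alpha$ of $R$ which is
an algebraic $K$-system and has completely positive entropy, but is not an
entropic $K$-system. In fact for every $\delta>0$ there is a two-dimensional
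subalgebra $D\subseteq R$ with $H_\tau(D)=\log2$ and
$\sup_{N\in\N}h_{\tau,\alpha^N}(D)<\delta$.
\end{theorem}

\begin{proof}
Take $\theta$ as in Lemma~\ref{L-rudin}, and note that it vanishes at
infinity. For $g\in\Lambda$ let $\hat g(t)=\sum_jg_je^{ijt}$. Suppose that
$u_g$ is central. Then the numbers
$$ \sum_jg_j\theta(j-k)=-i\int e^{-ikt}\,\hat g(t)\,d(\mu-\check\mu)(t) $$
lie in $2\pi\Z$, and hence vanish for large $|k|$. The measure
$\hat g\cdot(\mu-\check\mu)$ thus has a trigonometric polynomial as its
density. It vanishes near $0\notin Q\cup(-Q)$, and so it is zero. Since
$Q\cap(-Q)=\emptyset$ and $\mu$ has no atoms, $\hat g$ has infinitely many
zeros, that is, $g=0$. Therefore $M_\theta\cong R$.

Using the norm and inner product of $L^2(\mu)$, define
$\psi(u_g)=e^{-\|\hat g\|^2/2}$. Since
$\Theta(g,h)=2\,{\rm Im}\langle\hat g,\hat h\rangle$ we have
$$ \psi(u_h^*u_g)=\psi(u_g)\psi(u_h)\,e^{\langle\hat g,\hat h\rangle}, $$
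which is a positive definite kernel. Thus $\psi$ extends to an
$\alpha$-invariant state on $A_\theta$ (a Fock state), and
Lemma~\ref{L-cpe} shows that $\alpha$ has completely positive entropy.

For $m\in\N$ let $w_m$ be the sign of the imaginary part of the Haar unitary
$u^m$, and put $D_m=\C1+\C w_m$. Then $w_m$ is a self-adjoint unitary of trace
zero, so that $H_\tau(D_m)=\log2$, and
$w_m=\sum_{p\text{ odd}}\frac{2}{\pi ip}u^{pm}$ in $L^2$.
Lemmas~\ref{L-upper} and \ref{L-rudin} give, for every $N$,
$$ h_{\tau,\alpha^N}(D_m)\leq|w_m|_N\leq\sum_{p\neq0}e^{-p^2m^2/2}. $$
The right side tends to zero as $m\to\infty$.
\end{proof}

\begin{theorem}\label{T-zero}
There is a norm asymptotically Abelian automorphism of $R$ which is an
algebraic $K$-system and has zero CNT entropy.
\end{theorem}

\begin{proof}
Let $r_1,r_2,\ldots\in\{\pm1\}$ be the Rudin-Shapiro sequence, which satisfies
$|\sum_{k=1}^mr_ke^{ikt}|\leq5\sqrt m$ for all $m$ and $t$ \cite{Ru1}. Let
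$\theta$ be the odd function with
$$ \theta(k\cdot l!)=l^{-1/4}r_k\qquad(1\leq k\leq l) $$
which is zero at all other positive integers. It vanishes at infinity. Fix
$g\neq0$ and put $c=\sum_jg_j^2$. When $(l-1)!$ exceeds the diameter of the
support of $g$ we have
$$ \Theta(T^{k\cdot l!}g,g)=c\,l^{-1/4}r_k\qquad(1\leq k\leq l). $$
In particular $u_g$ is not central, and so $M_\theta\cong R$.

Let $\psi$ be an $\alpha$-invariant state, take $\nu_1$ and $\nu_2$ as in
Lemma~\ref{L-spec} with $N=1$, and put $\nu=\nu_1+\nu_2$. For large $l$ and
$1\leq k\leq l$ we have
$$ r_k\big(\hat\nu_1(k\cdot l!)-\hat\nu_2(k\cdot l!)\big)
=i\tan\big(\tfrac12c\,l^{-1/4}\big)\,\hat\nu(k\cdot l!). $$
For $m\leq l$ the sum of the left side over $k=1,\dots,m$ has modulus at most
$10\sqrt l$. Hence $\sum_{|k|\leq m}\hat\nu(k\cdot l!)=O(l^{3/4})$ uniformly in
$m\leq l$. By positivity of the Fej\'er kernel,
$$ l\,\nu(\{0\})\leq\frac1l\sum_{m=0}^{l-1}\sum_{|k|\leq m}\hat\nu(k\cdot l!)
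=O(l^{3/4}). $$
Thus $\nu(\{0\})=0$ and $\psi(u_g)=0$. Parts (3) and (2) of
Lemma~\ref{L-upper} complete the proof.
\end{proof}

Theorems~\ref{T-main}, \ref{T-cpe}, and \ref{T-zero} show that, even for norm
asymptotically Abelian automorphisms of $R$, the only implication among the
three properties is the elementary one from the entropic $K$-property to
completely positive entropy.

\section{The $K$-property for quantum spin chains}\label{S-spin}

Let $F$ be a finite-dimensional $C^*$-algebra, write $F_I=\bigotimes_IF$ for
$I\subseteq\Z$, and let $\varphi$ be a shift-invariant state on $F_\Z$. We
denote by $M$ and $M_n$ the weak closures of $F_\Z$ and $F_{(-\infty,n]}$ in
the GNS representation, and by $\alpha$ the extension of the shift to $M$. We
assume that the extension of $\varphi$ to $M$ is faithful, as is the case for
KMS states.

If $B$ and $C$ are finite-dimensional algebras represented in $M$ with
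commuting ranges, we pull $\varphi$ back to $B\otimes C$ and write
$S(B|C)=S(B\otimes C)-S(C)$ for the conditional entropy of the resulting
state. We will use the following form of strong subadditivity (see
\cite{OP}): conditional entropy does not decrease when a state on $B\otimes C$
is pulled back to $B\otimes C'$ along a unital completely positive map
$C'\to C$. In the proof below, (2)$\Rightarrow$(3) adapts the classical
argument of \cite{RS}, and (3)$\Rightarrow$(4) is essentially the criterion of
\cite{GN}, which we include because it is short.

\begin{theorem}\label{T-spin}
The following are equivalent.
\begin{enumerate}
\item $(M,\varphi,\alpha)$ has completely positive entropy.
\item The restriction of $\alpha$ to the centre of $M$ has no non-trivial
factor with zero Kolmogorov-Sinai entropy.
\item $\bigcap_{n\in\Z}M_n=\C1$, so that $(M,\varphi,\alpha)$ is an algebraic
$K$-system with $\mathcal{A}=M_0$.
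\item $(M,\varphi,\alpha)$ is an entropic $K$-system.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). For a finite-dimensional subalgebra $D$ of the centre put
$D_n=\bigvee_{k=1}^n\alpha^k(D)$. By the monotonicity properties of CNT entropy
\cite{CNT} we have $H_\varphi(\alpha(D),\dots,\alpha^n(D))\leq S(D_n)$. Thus
$h_{\varphi,\alpha}(D)$ is at most the Kolmogorov-Sinai entropy
$\lim_n\frac1nS(D_n)$.

(2)$\Rightarrow$(3). The algebra $\mathcal{T}=\bigcap_nM_n$ is
$\alpha$-invariant, and it is central because it commutes with every local
element. Let $D\subseteq\mathcal{T}$ be a finite-dimensional subalgebra. It
suffices to show that $S(D_n)=o(n)$. The numbers $S(F_{\{0\}}|F_{[-m,-1]})$
decrease to a limit $s$, and $S(F_{[1,n]})=ns+o(n)$.

Let $C\subseteq\mathcal{T}$ be finite-dimensional and $m\geq0$. The minimal
projections of $C$ form a partition in $M_{-m-1}$, so the inclusion of $C$ is
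a pointwise strong limit of unital completely positive maps
$C\to F_{[-m',-m-1]}$ with varying $m'$. Strong subadditivity and continuity
give $S(F_{\{0\}}|F_{[-m,-1]}\otimes C)\geq s$. Applying this to translates of
$D_n$ and using the chain rule, we get $S(F_{[1,n]}|D_n)\geq ns$.

The same approximation shows that
$\limsup_mS(D|F_{[-m,m]})\leq S(D|D)=0$. Hence
$S(D_n|F_{[1,n]})\leq\sum_{k=1}^nS(\alpha^k(D)|F_{[1,n]})\leq o(n)$, and so
$$ S(D_n)=S(F_{[1,n]})+S(D_n|F_{[1,n]})-S(F_{[1,n]}|D_n)\leq o(n). $$

(3)$\Rightarrow$(4). Let $\gamma$ be a channel and $x$ a partition in
$F_{[-r,r]}$. For $N>2r$ the products
$y_{i_1\dots i_n}=\prod_{k=1}^n\alpha^{kN}(x_{i_k})$ form a partition with
marginals $\alpha^{kN}(x)$. By (3) and weak compactness of the unit ball,
$$ \delta_N=\sum_i\sup\big\{|\varphi(x_ib)-\varphi(x_i)\varphi(b)|:
b\in M_{r-N},\ \|b\|\leq1\big\} $$
tends to zero as $N\to\infty$. Under the distribution
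$\varphi(y_{i_1\dots i_n})$, the joint law of $i_k$ and $(i_1,\dots,i_{k-1})$
is within $\delta_N$ in $\ell^1$ of the product of their laws. Since $i_k$
ranges over a fixed finite set, it follows that $\frac1nH(y)\to H(x)$ as
$N\to\infty$, uniformly in $n$. Therefore
$\liminf_Nh_{\varphi,\alpha^N}(\gamma)\geq\chi(x,\gamma)$, and the supremum of
the right side over $r$ and $x$ is $H_\varphi(\gamma)$.

(4)$\Rightarrow$(1). This follows from \eqref{E-basic}.
\end{proof}

Condition (2) is unchanged when $\alpha$ is replaced by $\alpha^{-1}$. So for
these spin chains the left tail is trivial exactly when the right tail is, in
contrast with Theorem~\ref{T-main}.

\end{document}
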